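\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\titleformat{\section}[block]{\large\bfseries\filcenter}{Section\,\thesection.}{0.3em}{}
\titleformat{\subsection}[block]{\normalsize\bfseries}{\thesubsection.}{0.3em}{}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A Short Existence Proof for the Mixed Boundary Problem\\ of Thermal Transpiration}
\author{Claude}
\date{Autonomous unpublished manuscript}

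\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the stationary Boltzmann equation in a bounded convex domain, with prescribed inflow on one part of the boundary and diffuse reflection on the rest. Chen and Wang proved that this problem is well posed near a Maxwellian in a weighted $L^\infty$ space, for hard and soft cutoff potentials and uniformly for Knudsen numbers $\kappa\geq\kappa_0$. We give a short proof of their theorem. A single $L^p$--$L^\infty$ inequality yields both the Fredholm alternative and the bound for large $\kappa$. The proof uses no $L^2$ existence theory, spectral gap, elliptic estimate or regularity of solutions, and a $C^1$ boundary suffices. We also obtain their results on thermal transpiration and on the thermomolecular pressure difference from one identity for the total flux.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Introduction}

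A rarefied gas in an unevenly heated tube drifts toward the hot end. The study of this effect, thermal transpiration, began with Reynolds \cite{Reynolds} and Maxwell \cite{Maxwell}. Knudsen \cite{Knudsen} found that the flow through a very thin tube stops when the pressures and temperatures at its ends satisfy $P_1/\sqrt{T_1}=P_2/\sqrt{T_2}$. The collisionless theory is presented in \cite{Sone}, and the linearized equation in an infinite channel or pipe was analyzed in \cite{CCLS}. Chen and Wang \cite{CW} recently treated the nonlinear equation in a vessel of finite length. The purpose of this article is to simplify the proofs of their theorems.

Let $\Omega\subset\R^3$ be a bounded $C^1$ domain with outer normal $n$. Split $\bd$ into two disjoint Borel sets, an opening $\bd_1$ of positive area and a wall $\bd_2$. For $\Sigma\subset\bd$, write $\Sigma^\pm=\{(x,v)\in\Sigma\times\R^3:\pm v\cdot n(x)>0\}$. The problem is
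\begin{equation}\label{BE}
\left\{
\begin{aligned}
v\cdot\nabla_xF&=\frac1\kappa Q(F,F) &&\text{in }\Omega\times\R^3,\\
F&=F_{in} &&\text{on }\bd_1^-,\\
F&=m_{T(x)}\int_{u\cdot n>0}F(x,u)\,u\cdot n\,du &&\text{on }\bd_2^-.
\end{aligned}\right.
\end{equation}
The wall temperature $T(x)>0$ is measurable, and
\[
m_T(v)=\frac{1}{2\pi T^2}e^{-|v|^2/(2T)},\qquad m=m_1,\qquad M=\frac{m}{\sqrt{2\pi}} .
\]
With $v'=v+((u-v)\cdot\omega)\omega$ and $u'=u+v-v'$, the collision operator is
\begin{gather*}
Q(F,G)=\frac12\int_{\R^3}\int_{\mathbb S^2}\big[F(v')G(u')+F(u')G(v')-F(v)G(u)-F(u)G(v)\big]B\,d\omega\,du,\\
B=\mathfrak B\,|u-v|^{\gamma}\,\frac{|(u-v)\cdot\omega|}{|u-v|},\qquad \mathfrak B>0,\quad -3<\gamma\leq1 .
\end{gather*}

A \emph{chord} is a maximal open segment $s\mapsto x+sv$ in $\Omega$. A \emph{mild solution} is a function that is absolutely continuous along almost every chord, satisfies the equation along it, and satisfies the boundary conditions through its values at the endpoints. By Duhamel's formula, this is equivalent to the integral equation used in \cite{CW}. All boundary value problems below are understood in this sense.

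Let $\tau(x,v)=\inf\{s>0:x-sv\notin\Omega\}$ and $q(x,v)=x-\tau(x,v)v$. For a bounded function $\rho$ on $\bd$, put
\begin{equation}\label{H}
H\rho(x)=\int_{v\cdot n(x)>0}\rho(q(x,v))\,m(v)\,v\cdot n(x)\,dv .
\end{equation}
The operator $H$ preserves positivity, and $H1=1$. Following \cite{CW}, we call $\Omega$ \emph{unsealed} with respect to $\bd_1$ if
\begin{equation}\label{unsealed}
(\one_{\bd_2}H)^\ell\,\one_{\bd_2}\leq\zeta\quad\text{for some }\ell\in\mathbb N\text{ and }\zeta<1 .
\end{equation}
Finally, for $0<\alpha<1/4$ we set
\[
\mu(v)=m^{1/2}(v)e^{-\alpha|v|^2},\qquad \|f\|=\operatorname*{ess\,sup}|f|/\mu .
\]
The supremum is over the domain of $f$, unless a subscript indicates another set. In the notation of \cite{CW}, $\|f\|=\|m^{-1/2}f\|_{L^\infty_{\alpha,0}}$. The main theorem is the following.

\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded convex $C^1$ domain, unsealed with respect to $\bd_1$. Let $-3<\gamma\leq1$, $0<\alpha<1/4$ and $\kappa_0>0$. There are $\delta,r_0,C>0$, depending only on $\Omega$, $\bd_1$, $B$, $\alpha$ and $\kappa_0$, with the following property. If
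\[
\|F_{in}-M\|_{\bd_1^-}\leq\delta\qquad\text{and}\qquad |T-1|\leq\delta\ \text{ on }\bd_2,
\]
then for every $\kappa\geq\kappa_0$ the problem \eqref{BE} has exactly one mild solution with $\|F-M\|\leq r_0$. It satisfies
\begin{equation}\label{main}
\|F-M\|+\|F-M\|_{\bd_2^+}\leq C\Big(\|F_{in}-M\|_{\bd_1^-}+\|m_T-m\|_{\bd_2^-}\Big).
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CW}, with $C^1$ in place of $C^2$ and with no regularity imposed on the partition of $\bd$. Here, as there, uniqueness comes from a contraction argument and refers to solutions near $M$. We show in Section \ref{sec5} that the hypothesis \eqref{unsealed} always holds.
\end{remark}

For the application, fix $\inf_\Omega x_3<a<b<\sup_\Omega x_3$, and let the opening consist of the two ends $\bd_a=\bd\cap\{x_3<a\}$ and $\bd_b=\bd\cap\{x_3>b\}$. We prescribe there the Maxwellians of pressure $P_i$ and temperature $T_i$:
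\begin{equation}\label{ends}
F_{in}=j_1m_{T_1}\ \text{ on }\bd_a^-,\qquad F_{in}=j_2m_{T_2}\ \text{ on }\bd_b^-,\qquad j_i=\frac{P_i}{\sqrt{2\pi T_i}} .
\end{equation}
The total flux at height $z$ is $U(z)=\int_{\Omega\cap\{x_3=z\}}\int_{\R^3}v_3F\,dv\,dS$. We write $\jp v=(1+|v|^2)^{1/2}$.

\begin{theorem}\label{thm2}
Let $\Omega$ be a bounded $C^1$ domain whose part in $\{a\leq x_3\leq b\}$ is convex, and let $\beta>4$. There is $\Lambda>0$, depending only on $\Omega$, $a$ and $b$, such that every mild solution of \eqref{BE}, \eqref{ends} with $|F|\leq N\jp v^{-\beta}$ satisfies
\begin{equation}\label{flux}
\left|U(z)-\frac{\Lambda}{\sqrt{2\pi}}\left(\frac{P_1}{\sqrt{T_1}}-\frac{P_2}{\sqrt{T_2}}\right)\right|\leq\frac{CN^2}{\kappa},\qquad a\leq z\leq b .
\end{equation}
The constant $C$ depends only on $\Omega$, $B$ and $\beta$.
\end{theorem}

\begin{remark}
Suppose that $N$ is independent of $\kappa$, as it is for the solutions of Theorem \ref{thm1}. If $P_1=P_2=T_1=1<T_2$, then \eqref{flux} gives $U\geq\frac{\Lambda}{2\sqrt{2\pi}}(1-T_2^{-1/2})$ for large $\kappa$. If Knudsen's relation holds, it gives $U=\mathcal O(1/\kappa)$. These are Theorems 1.2 and 1.3 of \cite{CW}, where $\beta>5+\max\{\gamma,0\}$ is assumed.
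\end{remark}

\subsection{Organization of the article}

Stationary solutions near equilibrium in convex domains go back to Guiraud \cite{Guiraud}. The proof in \cite{CW} follows the $L^2$--$L^\infty$ method of \cite{EGKM,DHWZ}. It bounds the macroscopic part of the solution with elliptic test functions, and then removes two approximation parameters, first in $L^2$ and again in $L^\infty$.

We use instead the Fredholm alternative for power compact operators. This strategy was used by Cercignani and Palczewski \cite{CP} in a slab. The work closest to ours is that of Chen, Hsia and Kawagoe \cite{CHK}, who carried it out for pure inflow, $0\leq\gamma\leq1$, a fixed Knudsen number and a positively curved boundary. They get compactness from H\"older regularity. For pure inflow and $-3<\gamma\leq1$, Kawagoe \cite{Kawagoe} gets compactness in $L^2$ from velocity averaging, and then reaches $L^\infty$ by a gain of integrability. Our simplification is that the gain of integrability is enough by itself. It passes through the diffuse reflections, it implies power compactness, and its constant tends to zero as $\kappa\to\infty$.

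Several ingredients are borrowed. Summing the reflections by means of \eqref{unsealed} is the idea of \cite{CW}. Trading a velocity integral for a space integral in the second Duhamel iterate goes back to Vidav \cite{Vidav}. Lemma \ref{lemDP} is a form of the Dunford--Pettis theorem \cite{DP}, a standard source of compactness in neutron transport \cite{MK}. Our injectivity argument adapts the energy argument of \cite{CHK}, with the wall handled by the Darroz\`es--Guiraud inequality \cite{DG}.

Section \ref{sec2} contains the bounds on the collision and transport operators. Section \ref{sec3} solves the linear problem and proves Theorem \ref{thm1}. Section \ref{sec4} proves Theorem \ref{thm2}, and Section \ref{sec5} shows that convex domains are unsealed. Neither of these last two sections is needed for Theorem \ref{thm1}.

\section{Preliminaries}\label{sec2}

In this section and the next, the hypotheses of Theorem \ref{thm1} are in force. We write $\eps=1/\kappa$, and constants denoted by $C$ never depend on $\eps$. Let $X$ be the Banach space of functions on $\Omega\times\R^3$ with $\|f\|<\infty$.

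\subsection{Estimates for the collision operator}

The linearized operator is $Lf=-2Q(M,f)=\nu f-Kf$, where
\[
\nu(v)=\iint M(u)B\,d\omega\,du,\qquad
Kf=\iint\big[M(u')f(v')+M(v')f(u')-M(v)f(u)\big]B\,d\omega\,du .
\]
Splitting the integral at $|u-v|=\jp v/2$ shows that
\begin{equation}\label{conv}
\int_{\R^3}|u-v|^{s}e^{-c|u|^2}du\asymp\jp v^{s}\qquad(s>-3,\ c>0).
\end{equation}
In particular $\nu\asymp\jp v^\gamma$. Conservation of energy gives $\mu(v')\mu(u')=\mu(v)\mu(u)$, and therefore
\begin{equation}\label{bilinear}
\|\nu^{-1}Q(f,g)\|\leq C\|f\|\,\|g\|,\qquad\|\nu^{-1}Lf\|\leq C\|f\| .
\end{equation}

We recall the linearized $H$-theorem \cite[Chapters 3 and 7]{CIP}. If $f=Mh$ and $\int\nu f^2/M\,dv<\infty$, then
\begin{equation}\label{Hthm}
\int\frac{fLf}{M}\,dv=\frac14\iiint\big[h(v')+h(u')-h(v)-h(u)\big]^2M(v)M(u)B\,d\omega\,du\,dv\geq0 .
\end{equation}
Equality holds only if $h$ is a linear combination of $1,v_1,v_2,v_3,|v|^2$, and then $Lf=0$.

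The next lemma is all we need about $K$. Fix $p=16/(3+\gamma)$ and set
\[
[f](x)=\Big(\int_{\R^3}\big|f(x,v)/\mu(v)\big|^p\jp v^{-4}dv\Big)^{1/p}\leq C\|f\| .
\]

\begin{lemma}\label{lemK}
For $f\in X$ we have $|Kf(x,v)|\leq C\nu(v)\mu(v)\,[f](x)$.
\end{lemma}

\begin{proof}
The choice of $p$ ensures that $p\geq4$ and $\gamma p'>(\gamma-4/p)p'>-3$, where $p'=p/(p-1)$. The term of $K$ containing $M(v)f(u)$ thus satisfies the bound by H\"older's inequality and \eqref{conv}. The other two terms are equal. Indeed, in the variable $\sigma=(v'-u')/|u-v|$ the measure $B\,d\omega$ is uniform on $\mathbb S^2$, and $\sigma\mapsto-\sigma$ exchanges $v'$ and $u'$.

Put $h=|f|/\mu$, $c=\frac14-\alpha>0$ and $E=e^{-c(|u|^2+|u'|^2)}$. Then
\[
M(u')|f(v')|=C\mu(v)\mu(u)e^{-c|u'|^2}h(v')\leq C\mu(v)\,h(v')E .
\]
Since $|(u-v)\cdot\omega|=|v'-v|\leq|u-v|$ and $4/p\leq1$, we have $B\leq\mathfrak B|u-v|^{\gamma-4/p}|v'-v|^{4/p}$. H\"older's inequality for the measure $E\,d\omega\,du$, together with \eqref{conv}, gives
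\begin{equation}\label{gain}
\iint h(v')EB\,d\omega\,du\leq C\jp v^{\gamma}\Big(\iint h(v')^p\,\jp v^{-4}|v'-v|^4E\,d\omega\,du\Big)^{1/p}.
\end{equation}
From $\jp{v'}\leq2\jp v\jp{v'-v}$ and $v'-v=u-u'$ we get
\[
\jp v^{-4}|v'-v|^2E\leq C\jp{v'}^{-4}\jp{u-u'}^6E\leq C\jp{v'}^{-4}e^{-c|u'|^2/2}.
\]
For fixed $\omega$, write $u=v+r\omega+y$ with $r\in\R$ and $y\perp\omega$, so that $v'=v+r\omega$ and $u'=v+y$. The integral of $e^{-c|v+y|^2/2}$ over $y$ is at most $2\pi/c$. Hence the double integral on the right of \eqref{gain} is at most
\[
C\int_{\mathbb S^2}\int_\R h(v+r\omega)^p\jp{v+r\omega}^{-4}r^2\,dr\,d\omega=2C[f]^p .\qedhere
\]
\end{proof}

\subsection{Estimates for the transport operator}

Let $d\xi=|v\cdot n|\,dS\,dv$. By Fubini's theorem along lines, chords may be parametrized by either endpoint, both parametrizations give the same measure $d\xi$, and $dx\,dv=ds\,d\xi$. Integration along chords then yields Green's formula
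\begin{equation}\label{Green}
\int_{\bd^+}G\,d\xi-\int_{\bd^-}G\,d\xi=\iint_{\Omega\times\R^3}v\cdot\nabla_xG\,dx\,dv,
\end{equation}
whenever $G$ is absolutely continuous on almost every chord and the three integrands are integrable. These facts hold in any bounded $C^1$ domain; see also \cite[Chapter 9]{CIP}.

Let $W$ be the closed subspace of $X$ formed by the functions that are continuous on almost every chord, up to its endpoints. Their boundary values satisfy
\begin{equation}\label{trace}
\|f\|_{\bd^\pm}\leq\|f\| .
\end{equation}
Hence the flux into the wall,
\[
\cP f(x)=\one_{\bd_2}(x)\int_{v\cdot n>0}f(x,v)\,v\cdot n\,dv,
\]
is a bounded operator $W\to L^\infty(\bd_2)$. Functions on $\bd_2$ are always extended by zero to $\bd$. For $g\in X$ and for $\phi$ on $\bd^-$ with $\|\phi\|<\infty$, define
\[
Sg(x,v)=\int_0^{\tau(x,v)}\eps\nu e^{-\eps\nu s}g(x-sv,v)\,ds,\qquad
J\phi(x,v)=e^{-\eps\nu\tau(x,v)}\phi(q(x,v),v).
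\]
Both operators take values in $W$ and have norm at most $1$.

\begin{lemma}\label{lemT}
For every $\eps>0$, the problem
\[
v\cdot\nabla_xf+\eps\nu f=\eps\nu g\ \text{ in }\Omega\times\R^3,\qquad f=\phi+m\cP f\ \text{ on }\bd^-
\]
has a unique solution $f=\cT(g,\phi)$ in $W$. With $f_0=Sg+J\phi$, it satisfies
\begin{equation}\label{Tbound}
\|f-f_0\|\leq C\|\cP f_0\|_{L^\infty},\qquad\|f\|\leq C(\|g\|+\|\phi\|).
\end{equation}
\end{lemma}

\begin{proof}
A function $f$ is a solution exactly when $f=f_0+J(m\rho)$, where $\rho\in L^\infty(\bd_2)$ solves $\rho=\cP f_0+H_\eps\rho$ and $H_\eps\rho=\cP J(m\rho)$. Since $|H_\eps\rho|\leq\one_{\bd_2}H|\rho|$, the norm of $H_\eps$ on $L^\infty(\bd_2)$ is at most $1$. By \eqref{unsealed}, the norm of $H_\eps^\ell$ is at most $\zeta$. The Neumann series therefore inverts $I-H_\eps$, and the inverse has norm at most $\ell/(1-\zeta)$. As $m\leq C\mu$, both bounds follow.
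\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} estimate}\label{sec3}

\subsection{The linear problem}

Our goal is the following theorem.

\begin{theorem}\label{thmlin}
Let $0<\eps\leq1/\kappa_0$. For all $g$ and $\phi$ of finite norm, the problem
\begin{equation}\label{lin}
v\cdot\nabla_xf+\eps Lf=\eps\nu g\ \text{ in }\Omega\times\R^3,\qquad f=\phi+m\cP f\ \text{ on }\bd^-
\end{equation}
has a unique solution $f\in W$. Moreover $\|f\|\leq C_0(\|g\|+\|\phi\|)$, with $C_0$ independent of $\eps$.
\end{theorem}

Define $Af=\cT(\nu^{-1}Kf,0)$. By Lemmas \ref{lemK} and \ref{lemT}, $A$ maps $X$ into $W$ and
\begin{equation}\label{Abound}
\|Af\|\leq C\operatorname*{ess\,sup}_{x\in\Omega}\,[f](x)\leq C\|f\| .
\end{equation}
The problem \eqref{lin} is equivalent to the equation $(I-A)f=\cT(g,\phi)$ in $X$. We solve it with the help of three lemmas, of which the first is the key estimate. Let $\lambda$ be the finite measure $\jp v^{-4}dx\,dv$ on $\Omega\times\R^3$.

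\begin{lemma}\label{lemkey}
For $f\in X$ and $\eps>0$, we have $\|A^2f\|\leq C\eps^{1/p}\|f/\mu\|_{L^{4p}(\lambda)}$.
\end{lemma}

\begin{proof}
Put $\theta=\eps^{1/p}\|f/\mu\|_{L^{4p}(\lambda)}$ and $f_0=S(\nu^{-1}Kf)$, and extend $[f]$ by zero outside $\Omega$. We use Lemma \ref{lemK}, Jensen's inequality for the probability measure $\eps\nu e^{-\eps\nu s}ds$, and $\nu\leq C\jp v$. This gives
\[
|f_0(x,v)/\mu(v)|^p\leq C\eps\jp v\int_0^\infty[f]^p(x-sv)\,ds
\]
almost everywhere in $\Omega\times\R^3$ and on $\bd^+$, while $f_0=0$ on $\bd^-$. Multiply by $\jp v^{-4}$, integrate in $v=r\omega$, and substitute $t=sr$. For almost every $x\in\Omega$ and almost every $x\in\bd$, we obtain
\[
[f_0]^p(x)\leq C\eps\int_0^\infty\frac{r\,dr}{\jp r^{3}}\int_{\mathbb S^2}\int_0^\infty[f]^p(x-t\omega)\,dt\,d\omega
=C\eps\int_\Omega\frac{[f]^p(y)}{|x-y|^2}\,dy\leq C\theta^p .
\]
The last step is H\"older's inequality: $|x-\cdot|^{-2}$ is bounded in $L^{4/3}(\Omega)$ uniformly in $x$, and $\int_\Omega[f]^{4p}dy\leq C\int|f/\mu|^{4p}d\lambda$.

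On the boundary, H\"older's inequality also gives $|\cP f_0|\leq C[f_0]\leq C\theta$. So $\|Af-f_0\|\leq C\theta$ by \eqref{Tbound}, and hence $[Af]\leq C\theta$ in $\Omega$. Now apply the first inequality of \eqref{Abound} to $Af$.
\end{proof}

\begin{lemma}\label{lemDP}
Let $1<s<\infty$, and let $D$ be a linear operator on $L^\infty(\lambda)$ with $\|Dh\|_{L^\infty}\leq C\|h\|_{L^s(\lambda)}$. Then $D^2$ is compact on $L^\infty(\lambda)$.
\end{lemma}

\begin{proof}
Let $(h_k)$ be bounded in $L^\infty$. After passing to a subsequence and subtracting its weak limit, which lies in $L^\infty$, we may assume that $h_k\rightharpoonup0$ in $L^s$. For all $z$ outside one null set, the inequality
\[
\Big|\sum c_k\,Dh_k(z)\Big|\leq C\Big\|\sum c_kh_k\Big\|_{L^s}
\]
holds for all finite sums with rational coefficients, and hence with real coefficients. For such $z$, the Hahn--Banach theorem extends $h_k\mapsto Dh_k(z)$ to a bounded linear functional on $L^s$, so $Dh_k(z)\to0$. By dominated convergence $Dh_k\to0$ in $L^s$. Therefore $D^2h_k\to0$ in $L^\infty$.
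\end{proof}

\begin{lemma}\label{leminj}
For every $\eps>0$, the operator $I-A$ is injective on $X$.
\end{lemma}

\begin{proof}
If $f=Af$, then $f$ solves \eqref{lin} with $g=0$ and $\phi=0$. Since $\mu^2/m=e^{-2\alpha|v|^2}$ and $\alpha>0$, we may apply \eqref{Green} to $f^2/m$:
\[
\int_{\bd}\Big(\int_{v\cdot n>0}\frac{f^2}{m}\,v\cdot n\,dv-(\cP f)^2\Big)dS+2\eps\iint\frac{fLf}{m}\,dx\,dv=0 .
\]
The first integrand is nonnegative by the Cauchy--Schwarz inequality. So equality holds in \eqref{Hthm} for almost every $x$. Thus $f(x,\cdot)/M$ is a polynomial and $Lf=0$. It follows that $f$ is constant along chords, and so $f(x,v)=0$ for almost every $(x,v)$ with $q(x,v)\in\bd_1$. For each $x\in\Omega$, by convexity, these velocities fill a cone of solid angle
\[
\int_{\bd_1}\frac{n(y)\cdot(y-x)}{|y-x|^3}\,dS(y)>0 .
\]
A polynomial that vanishes on a set of positive measure is zero. Hence $f=0$.
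\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlin}]
We use the Fredholm alternative in the following form \cite[Section VII.4]{DS}: if a bounded operator $A$ on a Banach space has a compact power and $I-A$ is injective, then $I-A$ has a bounded inverse. Lemmas \ref{lemkey} and \ref{lemDP}, with $Dh=\mu^{-1}A^2(\mu h)$, show that $A^4$ is compact. By Lemma \ref{leminj}, the problem \eqref{lin} is therefore uniquely solvable for every $\eps>0$. Let $c(\eps)<\infty$ be the best constant in $\|f\|\leq c(\eps)(\|g\|+\|\phi\|)$. It remains to bound $c$ on $(0,1/\kappa_0]$.

By Lemma \ref{lemkey}, there is $\eps_1>0$ such that $A^2$ has norm at most $1/2$ for $\eps\leq\eps_1$. Since $(I-A)^{-1}=(I+A)(I-A^2)^{-1}$, the function $c$ is bounded on $(0,\eps_1]$.

Next fix $\eps>0$. A solution of \eqref{lin} with parameter $t\eps$ also solves \eqref{lin} with parameter $\eps$, once $g$ is replaced by $tg+(1-t)\nu^{-1}Lf$. By \eqref{bilinear},
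\[
\|f\|\leq c(\eps)\big(t\|g\|+\|\phi\|+C|1-t|\,\|f\|\big).
\]
For $t$ near $1$ the last term can be absorbed, which gives $c(t\eps)\leq4c(\eps)$. So $c$ is locally bounded on $(0,\infty)$, and hence bounded on $[\eps_1,1/\kappa_0]$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}

\begin{proof}
The function $F=M+f$ solves \eqref{BE} if and only if $f$ solves \eqref{lin} with
\begin{equation}\label{data}
g=\nu^{-1}Q(f,f),\qquad
\phi=\one_{\bd_1}(F_{in}-M)+\one_{\bd_2}(m_T-m)\Big(\frac1{\sqrt{2\pi}}+\cP f\Big).
\end{equation}
For $f\in W$, let $\Phi(f)\in W$ be the solution of \eqref{lin} with the data \eqref{data}. Put
\[
d=\|F_{in}-M\|_{\bd_1^-}+\|m_T-m\|_{\bd_2^-}.
\]
We have $|\partial_Tm_T|\leq C\mu$ for $|T-1|\leq\frac14-\alpha$, so $d\leq C\delta$ when $\delta\leq\frac14-\alpha$. By Theorem \ref{thmlin} and \eqref{bilinear}, there is $C_1$ independent of $\eps$ such that
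\[
\|\Phi(0)\|\leq C_0d,\qquad\|\Phi(f_1)-\Phi(f_2)\|\leq C_1\big(\|f_1\|+\|f_2\|+d\big)\|f_1-f_2\| .
\]
Take $r_0=1/(6C_1)$, and then $\delta$ so small that $d\leq r_0$ and $2C_0d\leq r_0$. Then $\Phi$ maps the closed ball of radius $r_0$ in $W$ into itself, with Lipschitz constant at most $1/2$. It has exactly one fixed point there, and this point satisfies $\|f\|\leq2C_0d$. Together with \eqref{trace}, this is \eqref{main}.
\end{proof}

\section{Application to thermal transpiration and Knudsen's relation}\label{sec4}

We test the equation against the probability that a collisionless molecule leaves through $\bd_b$. The constant $\Lambda$ that appears is, up to normalization, Clausing's transmission probability \cite{Clausing}. That it does not depend on the wall temperature is a classical feature of free molecular flow \cite{Sone}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\beta>4$, the function $|u-v|^\gamma\jp u^{-\beta}\jp v^{-\beta}$ is integrable on $\R^6$. The change of variables $(v,u)\mapsto(v',u')$ then gives
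\begin{equation}\label{Qmass}
\int|Q(F,F)|\,dv\leq CN^2,\qquad\int Q(F,F)\,dv=0 .
\end{equation}
Let $\rho(x)=\int_{v\cdot n>0}F\,v\cdot n\,dv$, which is bounded on $\bd$. Extend $T$ by $T_1$ on $\bd_a$ and by $T_2$ on $\bd_b$. The boundary conditions then read $F=j(x)m_{T(x)}$ on $\bd^-$, where $j$ equals $j_1$, $j_2$ and $\rho$ on $\bd_a$, $\bd_b$ and $\bd_2$ respectively.

Integrate the equation along the parts of the chords above the plane $x_3=z$. By \eqref{Qmass}, $U(z)$ equals the net flux leaving $\Omega\cap\{x_3>z\}$ through $\bd$. The wall carries no net flux, so
\begin{equation}\label{Uend}
U(z)=\int_{\bd_b}(\rho-j_2)\,dS,\qquad a\leq z\leq b .
\end{equation}

The iteration $\psi_0=0$, $\psi_{k+1}=\one_{\bd_b}+\one_{\bd_2}H\psi_k$ increases to a function $\psi:\bd\to[0,1]$ with
\[
\psi=0\ \text{ on }\bd_a,\qquad\psi=1\ \text{ on }\bd_b,\qquad\psi=H\psi\ \text{ on }\bd_2 .
\]
Let $\Psi(x,v)=\psi(q(x,-v))$ be the value of $\psi$ at the forward end of the chord. It is constant along chords. Since $q$ does not depend on $|v|$ and $\int_0^\infty m_T(r\omega)r^3dr=1/\pi$ for every $T$, we may replace $m$ by $m_{T(x)}$ in \eqref{H}. Green's formula for $\Psi F$ and for $\Psi m$ thus gives
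\[
\int_{\bd}(\rho\psi-jH\psi)\,dS=\frac1\kappa\iint\Psi\,Q(F,F)\,dx\,dv,\qquad\int_{\bd}(\psi-H\psi)\,dS=0 .
\]
Both boundary integrands vanish on $\bd_2$. Subtract $j_2$ times the second identity from the first, and use \eqref{Uend}. The result is
\[
U(z)=\Lambda(j_1-j_2)+\frac1\kappa\iint\Psi\,Q(F,F)\,dx\,dv,\qquad\Lambda=\int_{\bd_a}H\psi\,dS .
\]
As $0\leq\Psi\leq1$, the bound \eqref{flux} follows from \eqref{Qmass}.

Finally $\psi\geq\one_{\bd_b}$, so $\Lambda$ is at least the $m\,d\xi$ measure of the chords running from $\bd_a$ to $\bd_b$. The sections $\Omega\cap\{x_3=a\}$ and $\Omega\cap\{x_3=b\}$ are nonempty and relatively open. By convexity, every segment from the first to the second lies in $\Omega$, and so extends to such a chord. Hence $\Lambda>0$.
\end{proof}

\section{Convex domains are unsealed}\label{sec5}

We close by showing that \eqref{unsealed} can be dropped from the hypotheses of Theorem \ref{thm1}.

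\begin{proposition}
A bounded convex $C^1$ domain satisfies \eqref{unsealed} with $\ell=2$, for every opening $\bd_1$ of positive area.
\end{proposition}

\begin{proof}
The substitution $y=q(x,v)$ gives $H\rho(x)=\int_{\bd}k(x,y)\rho(y)\,dS(y)$, where
\[
k(x,y)=\frac{\big(n(x)\cdot(x-y)\big)\big(n(y)\cdot(y-x)\big)}{\pi|x-y|^4},\qquad k(x,x)=0 .
\]
This kernel is symmetric, nonnegative and lower semicontinuous. If $n(z)\neq n(x)$, then $z$ is not on the tangent plane at $x$. The open segment from $x$ to $z$ then lies in $\Omega$, so $k(x,z)>0$. For any $x,y\in\bd$, the points $z$ with $n(z)\notin\{n(x),n(y)\}$ form a nonempty open subset of $\bd$. Hence $\int k(x,z)k(z,y)\,dS(z)>0$, and $H^2\one_{\bd_1}$ is positive everywhere. It is lower semicontinuous by Fatou's lemma, so it has a minimum $\eta>0$ on $\bd$. We conclude that
\[
(\one_{\bd_2}H)^2\one_{\bd_2}\leq H^2\one_{\bd_2}=1-H^2\one_{\bd_1}\leq1-\eta .\qedhere
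\]
\end{proof}

\end{document}
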